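\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\eg}{\widetilde{g}_4}
\newcommand{\egt}{\widetilde{g}_4^{\,\mathrm{top}}}
\newcommand{\ieg}{\widetilde{ig}_4}
\newcommand{\tos}{\tau_{\mathrm{OS}}}
\newcommand{\Vtl}{\underline{V}_0^{\tau}}
\newcommand{\Vitl}{\underline{V}_0^{\iota\tau}}
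\newcommand{\cg}{\operatorname{cg}}
\newcommand{\wt}{\operatorname{wt}}

\title{Exact equivariant slice genera of strongly invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which triples of integers occur as the smooth slice genus, the topological equivariant slice genus, and the smooth equivariant slice genus of a strongly invertible knot. The only constraint is that the third is at least each of the first two. In particular, for every $n$ there is a ribbon knot with Alexander polynomial one which bounds an equivariant locally flat disk and has smooth equivariant slice genus exactly $n$. The proof combines a sharpening of the knot Floer genus bound of Dai, Mallick, and Stoffregen with a construction of surfaces attaining it. We also show that their knots $K_n$ have equivariant slice genus exactly $2n-1$, and prove their conjecture that $\Vtl(K_n)=n$.
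\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Concordance of strongly invertible knots goes back to Sakuma \cite{Sak}. The equivariant slice genus $\eg$ was taken up by Boyle-Issa \cite{BI}, who asked whether it can exceed the smooth slice genus $g_4$ by an arbitrary amount. Dai-Mallick-Stoffregen \cite{DMS} showed that it can: using knot Floer homology, they found slice knots $K_n$ with $\eg(K_n)\geq 2n-2$ for odd $n$. Their bound applies even to the isotopy-equivariant slice genus $\ieg\leq\eg$. Other unbounded families were then found by Miller-Powell \cite{MP}, whose bound holds for the topological equivariant slice genus $\egt$, and by Borodzik-Dai-Mallick-Stoffregen \cite{BDMS}.

These results give lower bounds. In this paper we obtain exact values, and enough of them to settle how the three genera are related.

\begin{theorem}\label{thm:main}
Let $a,b,c$ be nonnegative integers. There is a strongly invertible knot $K$ with
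\[
g_4(K)=a,\qquad \egt(K)=c,\qquad \eg(K)=b
\]
if and only if $a\leq b$ and $c\leq b$. In that case $K$ can be chosen so that also $\ieg(K)=b$, so that $K$ is ribbon if $a=0$, and so that $K$ has Alexander polynomial one if $c=0$.
\end{theorem}

The extreme case $a=c=0$ shows that the gap found in \cite{DMS} can be an entirely smooth phenomenon.

\begin{corollary}\label{cor:exotic}
For every $n\geq0$ there is a strongly invertible ribbon knot $K$ with Alexander polynomial one which bounds an equivariant locally flat disk in $B^4$ and has $\ieg(K)=\eg(K)=n$.
\end{corollary}

\noindent
Thus $K$ bounds a smooth disk and a symmetric disk, but a surface which is both smooth and symmetric has genus at least $n$. To our knowledge, it was not previously known that $\eg$ is unbounded on such knots.

\subsection{Equivariant slice genus bounds}\label{sec:1.1}
The knot Floer complex $\CFK(K)$ over $\F[U,V]$ carries the action $\tau_K$ of the inversion \cite{DMS} and the conjugation $\iota_K$ of Hendricks-Manolescu \cite{HM}. Each interchanges $U$ and $V$, so their composite is linear. Localizing the homology classes fixed by $\iota_K\tau_K$ gives a monomial ideal $I(K)\subseteq\F[U,V]$; see Definition~\ref{def:ideal}.

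\begin{theorem}\label{thm:ideal}
Let $K$ be strongly invertible and let $g=\ieg(K)$. Then $U^g$ and $V^g$ lie in $I(K)$, as does every monomial of degree $g+1$.
\end{theorem}

The invariant $\Vitl(K)$ of \cite{DMS} is the least $k$ with $(UV)^k\in I(K)$. The statement about degree $g+1$ therefore contains the bound $\Vitl(K)\leq\lceil(g+1)/2\rceil$ of \cite[Theorem 1.2]{DMS}, and it is proved by the same method. The statement about $U^g$ involves no stabilization and no rounding, and it is the one we use. It does not extend to all monomials of degree $g$; see Remark~\ref{rem:sharp}.

The matching upper bound is elementary. Let $J$ be strongly invertible. Write $J^{sw}$ for $J\#J^r$ with the inversion which exchanges the summands. Write $J^{\#}$ for the equivariant connected sum of two copies of $J$, directed by the same half-axis with opposite orientations. We say that $J$ has \emph{width at most $p$} if it can be placed symmetrically so that a round $2$-sphere containing the axis meets it transversely in $2p$ points.

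\begin{theorem}\label{thm:width}
If $J$ has width at most $p$, then $J^{\#}$ and $J^{sw}$ are joined by an equivariant cobordism of genus $p-1$. Moreover, $\eg(J^{\#}\#-J^{sw})\leq p-1$.
\end{theorem}

\subsection{Applications to torus knots}\label{sec:1.2}
The knots of \cite{DMS} are
\[
K_n=(T\#T,\ \tau\#\tau)\ \#\ -T^{sw},\qquad T=T_{2n,2n+1}.
\]
Here we form $\tau\#\tau$ using the same half-axis on both copies of $T$. All other choices of direction are arbitrary.

\begin{theorem}\label{thm:torus}
If $1<p<q$ are coprime, then the slice knot $K=T_{p,q}^{\#}\#-T_{p,q}^{sw}$ has $\ieg(K)=\eg(K)=p-1$. For every $n\geq1$,
\[
\ieg(K_n)=\eg(K_n)=2n-1\qquad\text{and}\qquad \Vtl(K_n)=n.
\]
\end{theorem}

\noindent
For odd $n$, the inequalities $\Vtl(K_n)\geq n$ and $\ieg(K_n)\geq2n-2$ are \cite[Theorems 1.3 and 1.4]{DMS}, and equality in the first was conjectured there.

\subsection{Relation to other work}\label{sec:1.3}
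Miller-Powell \cite{MP} show that $\egt(\#_mK)\geq m/4$ if $K$ is a strongly invertible slice knot of genus one with nontrivial Alexander polynomial. Di Prisa \cite{DiP} gives further bounds from equivariant signatures. Topological obstructions vanish on the knots of Corollary~\ref{cor:exotic}. In \cite{BDMS}, Khovanov homology is used to prove $\eg(\#_mH)\geq\lceil m/2\rceil$ for a slice knot $H$ of Hayden. It is also shown there that $\ieg(\#_mH)\leq1$ and that $H$ is not topologically equivariantly slice. Sano \cite{San} and Framba \cite{Fra} give equivariant versions of the Rasmussen and Ozsv\'ath-Szab\'o genus bounds.

Several of our tools come from elsewhere. The least $m$ with $U^m\in I(K)$ is an equivariant analogue of the invariant $\nu^+$ of Hom-Wu \cite{HW}. The classes used to bound it are the extremal principal invariants of Juh\'asz-Zemke \cite{JZ1}, who also used sums of four torus knots to produce disks at large stabilization distance. Making a Seifert surface ``positive'' by tying Whitehead doubles into its bands is an idea of Borodzik-Feller \cite{BF}, building on work of Rudolph. Our lower bound on $\egt$ is an equivariant form of Gilmer's Casson-Gordon bound \cite{Gil}; invariant metabolizers were used for periodic knots by Naik \cite{Nai}.

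We do not prescribe the non-equivariant topological slice genus, and we do not determine which values with $\ieg<\eg$ occur.

\subsection*{Organization}
Section~\ref{sec:2} collects the results we quote and defines $I(K)$. Section~\ref{sec:3} proves Theorem~\ref{thm:ideal}. In Section~\ref{sec:4} we compare the two inversions on $J\#J$, prove Theorem~\ref{thm:width}, and give a criterion for our bounds to agree. Section~\ref{sec:5} applies it to torus knots. Section~\ref{sec:6} constructs the knots of Theorem~\ref{thm:main} and treats the case $c\leq a$, which includes Corollary~\ref{cor:exotic}. Section~\ref{sec:7} treats the case $c>a$.

\section{Background and algebraic formalism}\label{sec:2}

\subsection{Equivariant knots}\label{sec:2.1}
We take $S^3$ to be the unit sphere in $\C^2$ and $\tau$ to be complex conjugation. The fixed circle of $\tau$ is the \emph{axis}. It lies in the sphere $\Pi=\{\operatorname{Im}z_1=0\}$, whose two sides are exchanged by $\tau$. A strongly invertible knot is an invariant knot meeting the axis in two points. We write $\tos$ for the Ozsv\'ath-Szab\'o concordance homomorphism \cite{OS} and $g_3$ for the Seifert genus.

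All slice surfaces are connected and oriented. The genus $\eg(K)$ is the least genus of a smooth slice surface in $B^4$ preserved by a smooth involution extending $\tau$. For $\egt(K)$ one allows locally flat surfaces and locally linear involutions. For $\ieg(K)$ one allows a smooth surface $\Sigma$ in any homology ball $W$, and asks that $\tau_W(\Sigma)$ be isotopic to $\Sigma$ rel boundary for some diffeomorphism $\tau_W$ extending $\tau$. All surfaces that we construct are preserved by the linear involution of $B^4$, so our results also hold if only that extension is allowed.

A \emph{direction} on $K$ is an oriented half-axis. Directed knots form a group under equivariant connected sum, up to equivariant concordance \cite{Sak}. The inverse $-K$ is the mirror image with the opposite orientation of the half-axis. Every strongly invertible unknot is equivalent to a round one \cite{Mar}.

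The knot $J^{sw}$ is obtained from a coordinate great circle by tying $J$ in a small ball away from the axis, and symmetrically in the image ball. The diagonal matrices of $SO(4)$ permute the four directions of this circle transitively, and at worst replace $J$ by $J^r$. Hence if $J$ is reversible, all directions on $J^{sw}$ are equivalent.

A \emph{pair of saddles} is an oriented band move along a band disjoint from its image under $\tau$, performed together with the image move. Suppose that $K'$ is obtained from $K$ by $n$ pairs of saddles and equivariant isotopies. The trace is an equivariant cobordism of genus $n$, and a direction on $K$ induces one on $K'$. The moves avoid the axis, so they can be performed in a summand of an equivariant connected sum. Since $K'\#-K'$ bounds an equivariant disk,
\begin{equation}\label{eq:saddles}
\eg(K\#-K')\leq n.
\end{equation}

\subsection{Knot Floer homology}\label{sec:2.2}
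Let $\F=\F_2$ and $\cR=\F[U,V]$, with $U$ and $V$ in bidegrees $(-2,0)$ and $(0,-2)$. Write $H(K)$ for the homology of $\CFK(K)$. Inverting $U$ makes this complex homotopy equivalent to $\F[U^{\pm1},V]$, and similarly for $V$. Localization thus gives a canonical graded $\cR$-linear map
\[
\ell\colon H(K)\longrightarrow \cR\subset\F[U^{\pm1},V^{\pm1}].
\]

Call a map \emph{skew} if it interchanges the two variables and the two gradings. Let $\Phi$ and $\Psi$ be the formal derivatives of the differential, and let $\varsigma=1+\Phi\Psi$. Up to homotopy, $\Phi$ and $\Psi$ commute, square to zero, commute with linear chain maps, and are interchanged by skew ones. They vanish on homology, so $\varsigma$ acts trivially on $H(K)$. See \cite[Section 2.2]{Z1}. We use the following further results.

\smallskip
\noindent\textbf{(F1)} \cite[Theorems 1.7, 3.12, 3.15]{DMS} The skew maps $\tau_K$ and $\iota_K$ satisfy $\tau_K^2\simeq1$, $\iota_K^2\simeq\varsigma$, and $\tau_K\iota_K\simeq\varsigma\iota_K\tau_K$. A change of orientation or basepoints, or an equivariant concordance, gives graded linear chain maps in both directions which preserve $\ell$. These commute with $\tau_K$ and $\iota_K$ up to homotopy and factors of $\varsigma$.

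\smallskip
\noindent\textbf{(F2)} \cite[Theorem 4.1]{DMS} For an equivariant connected sum, the two actions on $\CFK(K_1)\otimes\CFK(K_2)$ are $\tau_{K_1}\otimes\tau_{K_2}$ and $(1+\Phi\otimes\Psi)(\iota_{K_1}\otimes\iota_{K_2})$.

\smallskip
\noindent\textbf{(F3)} \cite[Theorem 4.3]{DMS} Let $(C,\iota)$ and $(C',\iota')$ be the complexes of the two summands of $J^{sw}$. Let $s\colon C\to C'$ be the skew isomorphism given by pushing forward by $\tau$ and switching the basepoints, and put $\tau_{exch}(x\otimes y)=s^{-1}y\otimes sx$. The two actions on $C\otimes C'$ are
\[
(1+\Psi\otimes\Phi)\,\tau_{exch}\qquad\text{and}\qquad\varsigma_\otimes\,(1+\Psi\otimes\Phi)(\iota\otimes\iota'),
\]
where $\varsigma_\otimes=1+\Phi\Psi\otimes1+1\otimes\Phi\Psi+\Phi\otimes\Psi+\Psi\otimes\Phi$. Switching the basepoints reverses the half twist in the definition of $\iota$, so $\iota's\simeq s\iota^{-1}$ \cite[Lemmas 3.2 and 3.4]{DMS}.

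\smallskip
\noindent\textbf{(F4)} \cite[Theorem 1.7]{Z2} Let $(W,\Sigma)$ be a cobordism between knots in $S^3$ with $b_1(W)=b_2^+(W)=0$. Decorate $\Sigma$ by two arcs which join its ends and cut it into connected regions $\Sigma_w$ and $\Sigma_z$. The cobordism map of \cite{Z3} for a $\mathrm{spin}^c$ structure $\s$ multiplies $\ell$ by $U^{e_w}V^{e_z}$, where
\[
e_w=g(\Sigma_w)-\frac{c_1(\s)^2+b_2(W)}8,\qquad e_z=g(\Sigma_z)-\frac{c_1(\s-PD[\Sigma])^2+b_2(W)}8 .
\]

\smallskip
\noindent\textbf{(F5)} Cobordism maps are invariant under isotopy and natural under diffeomorphisms \cite{Z3}. The map $\tau_K$ is a pushforward followed by the basepoint switch. The switch intertwines the map of a decorated surface with that of the reversed surface with the labels $w,z$ exchanged \cite[Section 3.4]{DMS}. The map $\iota_K$ is a conjugation followed by a half twist along $K$. The conjugation exchanges the labels $w,z$ without reversing the surface \cite[Theorem 1.3]{Z1}. Each of these operations permutes the $\mathrm{spin}^c$ structures on $W$.

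\subsection{The ideal $I(K)$}\label{sec:2.3}
By (F1), $\sigma_K=\iota_K\tau_K$ is a graded $\cR$-linear involution of $H(K)$.

\begin{definition}\label{def:ideal}
We set $I(K)=\{\ell(x): x\in H(K),\ \sigma_Kx=x\}$.
\end{definition}

This is a monomial ideal, and by (F1) it is an equivariant concordance invariant. By \cite[Lemma 2.12]{HMZ}, $\Vitl(K)$ is the least $k$ with $(UV)^k\in I(K)$. Likewise, $\Vtl(K)$ is the least $k$ such that $(UV)^k=\ell(x)$ for a homogeneous class $x$ fixed by $\tau_K$.

\begin{lemma}\label{lem:basic}
We have $U^{g_3(K)}\in I(K)$ and $I(K_1)\,I(K_2)\subseteq I(K_1\#K_2)$.
\end{lemma}
\begin{proof}
Let $g=g_3(K)$. A reduced model of $\CFK(K)$ has generators in Alexander gradings at least $-g$. Hence in Alexander grading $-g$ it is unchanged by inverting $U$. So $H(K)$ has exactly one nonzero class in the bidegree of $U^g$. This class maps to $U^g$ and must be fixed.

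If cycles $x_i$ represent fixed classes in $H(K_i)$, then $x_1\otimes x_2$ represents a fixed class by (F2), because $\Phi$ and $\Psi$ send cycles to boundaries.
\end{proof}

\section{Equivariant slice genus bounds}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Let $\Sigma$ be a slice surface of genus $g$ in a homology ball $W$, and let $\tau_W$ extend $\tau$. The fixed points cut $K$ into two arcs, one containing each basepoint. A separating arc in $\Sigma$ joining the fixed points is a decoration. Puncturing $W$ on this arc gives a cobordism from the unknot, and the image of the generator is a class in $H(K)$.

Let $t_w(\Sigma)$ be the class obtained when the $z$-region is a bigon, and $t_z(\Sigma)$ the class obtained when the $w$-region is a bigon \cite{JZ1}. In both cases the dividing arc is unique up to isotopy. These classes therefore depend only on the isotopy class of $\Sigma$ rel boundary. By (F4),
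\[
\ell(t_w(\Sigma))=U^g\qquad\text{and}\qquad\ell(t_z(\Sigma))=V^g.
\]
Each operation in (F5) takes a bigon to a bigon, and each of $\tau_K$ and $\iota_K$ changes its label. Thus
\[
\tau_K\,t_w(\Sigma)=t_z(\tau_W\Sigma)\qquad\text{and}\qquad\iota_K\,t_z(\tau_W\Sigma)=t_w(\tau_W\Sigma).
\]
If $\tau_W\Sigma$ is isotopic to $\Sigma$, then $\sigma_K$ fixes $t_w(\Sigma)$, and in the same way it fixes $t_z(\Sigma)$. This proves the first assertion.

For the second we follow \cite[Section 5]{DMS}. Add a trivial handle to $\Sigma$; the result is still isotopic to its image. For $i+j=g+1$, decorate it with regions of genera $i$ and $j$. Since the surface is stabilized, the resulting class $t_{i,j}$ does not depend on the dividing arc \cite[Proposition 5.5]{JZ2}. Both $\tau_K$ and $\iota_K$ therefore send $t_{i,j}$ to $t_{j,i}$. So $U^iV^j=\ell(t_{i,j})$ lies in $I(K)$.
\end{proof}

We need one more source of fixed classes. Give the open solid torus $\T=\{z_1\neq0\}\subset S^3$ the coordinates $(\zeta,\omega)=(z_1/|z_1|,z_2/|z_1|)\in S^1\times\C$. The right-handed full twist $\delta(\zeta,\omega)=(\zeta,\zeta\omega)$ commutes with $\tau$ and preserves $\Pi\cap\T=\{\zeta=\pm1\}$.

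\begin{lemma}\label{lem:twist}
Let $J'\subset\T$ be strongly invertible with winding number $p\geq2$, and let $J=\delta(J')$. Then $U^{\binom{p-1}2}V\cdot I(J')\subseteq I(J)$.
\end{lemma}
\begin{proof}
Let $W$ be $S^3\times[0,1]$ with a $(-1)$-framed $2$-handle attached along $\{z_1=0\}$, and let $\Sigma=J'\times[0,1]$. The involution extends over the handle by conjugating both factors of $D^2\times D^2$, and the outgoing end is equivariantly $(S^3,J)$. Decorate $\Sigma$ by its two arcs of fixed points.

The class $PD[\Sigma]$ is $p$ times a generator of $H^2(W)$. For odd $k$, let $F_k$ be the cobordism map for the $\mathrm{spin}^c$ structure whose first Chern class is $k$ times this generator. By (F4), $F_k$ multiplies $\ell$ by
\[
U^{(k^2-1)/8}\,V^{((k-2p)^2-1)/8}.
\]
The decorated annulus is a product and is equivariant. So (F5) gives $\sigma_JF_k=F_{k'}\sigma_{J'}$ on homology, for some odd $k'$. The involutions preserve $\ell$, and the displayed monomial determines $k$. Hence $k'=k$. Now take $k=2p-3$.
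\end{proof}

\section{Connected sums}\label{sec:4}

\subsection{The swapping involution}\label{sec:4.1}
We first show that $\sigma$ takes a simple form for $J^{sw}$.

\begin{lemma}\label{lem:transposition}
Let $C=\CFK(J)$. There is a graded homotopy equivalence $C\otimes C\simeq\CFK(J^{sw})$ under which $\sigma$ is homotopic to the transposition $x\otimes y\mapsto y\otimes x$.
\end{lemma}
\begin{proof}
Use (F3) and move $\iota\otimes\iota'$ past $\Psi\otimes\Phi$. This gives
\[
\sigma\simeq\varsigma_\otimes(1+\Psi\otimes\Phi)(1+\Phi\otimes\Psi)(\iota\otimes\iota')\,\tau_{exch}.
\]
Since $\Phi^2\simeq\Psi^2\simeq0$ and $\Phi\Psi\simeq\Psi\Phi$, the first three factors multiply to
\[
1+\Phi\Psi\otimes1+1\otimes\Phi\Psi+\Phi\Psi\otimes\Phi\Psi=\varsigma\otimes\varsigma .
\]
The graded linear map $f=\varsigma\iota's\colon C\to C'$ has homotopy inverse $f'=\varsigma\iota s^{-1}$. We have shown that $\sigma$ is homotopic to $x\otimes y\mapsto f'y\otimes fx$. So $1\otimes f$ is the required equivalence.
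\end{proof}

For integers $m$ and $k$, let $\fa_{m,k}\subset\F[U^{\pm1},V^{\pm1}]$ be the $\cR$-module spanned by the monomials whose $U$-exponent is at least $m$ or whose $V$-exponent is at least $k$.

\begin{lemma}\label{lem:monomial}
Let $\fa=\fa_{m,k}$, and let $i<2m$ and $j<2k$. Suppose that a homogeneous element $\xi\in\fa\otimes_{\cR}\fa$ maps to $U^iV^j$ under multiplication. Then $\xi$ is not fixed by the transposition. If $m=k$ and $i=j$, then $\xi$ is also not fixed by the map which exchanges $U$ and $V$ in both factors.
\end{lemma}
\begin{proof}
In this bidegree, $\fa\otimes_\cR\fa$ is generated by symbols $\alpha\otimes\beta$, where $\alpha,\beta\in\fa$ are monomials with product $U^iV^j$. The relations are $U\alpha'\otimes\beta'=\alpha'\otimes U\beta'$ and $V\alpha'\otimes\beta'=\alpha'\otimes V\beta'$, with $\alpha',\beta'\in\fa$.

The two factors of a symbol cannot both have $U$-exponent at least $m$, and they cannot both have $V$-exponent at least $k$. So exactly one factor has the first property, and the other has the second. Call the symbol \emph{left} or \emph{right} according to the position of the former. The same dichotomy applies to the pairs $(\alpha',\beta')$, and both sides of a relation inherit the type of that pair.

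The number of left symbols in $\xi$ and the number of right symbols are therefore well defined modulo two. Their sum is odd, so they differ. Both of the maps in the statement exchange left and right symbols.
\end{proof}

\begin{proposition}\label{prop:swap}
Let $J$ be any knot. If $U^iV\in I(J^{sw})$, then $i\geq2\tos(J)$.
\end{proposition}
\begin{proof}
Put $t=\tos(J)$ and $C=\CFK(J)$. Regard $\Lambda=\F[U^{\pm1},V]$ as a complex with zero differential, and choose a graded chain map $\lambda\colon C\to\Lambda$ inducing $\ell$. We first arrange that $\lambda(C)\subseteq\fa_{t,1}$.

The complex $C/VC$ splits as a copy of $\F[U]$, generated in bidegree $(-2t,0)$, plus a complex with torsion homology. Projection to the first summand is a graded chain map $\pi\colon C/VC\to U^t\F[U]$. After inverting $U$, the maps $\pi$ and $\lambda\bmod V$ agree on homology. Since $\F[U^{\pm1}]$ is a graded field, they differ by $\bar h\partial$ for some homogeneous $\bar h\colon C/VC\to\F[U^{\pm1}]$. As $C$ is free, $\bar h$ lifts to $h\colon C\to\Lambda$. Replace $\lambda$ by $\lambda+h\partial$. Its image now lies in $U^t\F[U]+V\Lambda\subseteq\fa_{t,1}$.

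The map $\lambda\otimes\lambda\colon H_*(C\otimes C)\to\fa_{t,1}\otimes_\cR\fa_{t,1}$ commutes with transposition, and its composite with multiplication is $\ell$. If $U^iV\in I(J^{sw})$, then by Lemma~\ref{lem:transposition} some symmetric homogeneous element multiplies to $U^iV$. Lemma~\ref{lem:monomial} forces $i\geq2t$.
\end{proof}

\begin{remark}\label{rem:sharp}
The knot $T_{2,3}^{sw}$ has an invariant Seifert surface of genus two, but $UV\notin I(T_{2,3}^{sw})$. So $g+1$ cannot be replaced by $g$ in Theorem~\ref{thm:ideal}.
\end{remark}

\subsection{A cobordism between the two involutions}\label{sec:4.2}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We show that $J^{sw}$ is obtained from $J^{\#}$ by $p-1$ pairs of saddles. The genus bound then follows from \eqref{eq:saddles}, for every choice of directions, since $J$ is reversible.

The sum $J^\#$ is formed at the same fixed point $P$ in both copies of $J$, with like half-axes joined. The set $J\cap\Pi$ consists of the two fixed points and $p-1$ symmetric pairs. By an equivariant isotopy preserving $\Pi$, move it onto a great circle of $\Pi$ perpendicular to the axis. Project $J$ to the great $2$-sphere which contains this circle and is perpendicular to the axis. On that sphere, $\tau$ is the half turn about the two fixed points of $J$.

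The diagram of $J$ now consists of two copies of one tangle diagram $\mathsf A$ in a disk. Label the endpoints of $\mathsf A$ cyclically by $\Z/2p$, with $P$ labelled $0$. Endpoint $j$ of one copy is joined to endpoint $-j$ of the other.

For $0\leq k\leq p-1$, draw $\mathsf A$ in a box with the endpoints $-k,\dots,k$ on the left and the other $2p-2k-1$ on the right. Call this $\mathsf A_k$, and let $\mathsf A_k^*$ be its half turn in the plane. For every $k$, closing up $\mathsf A_k\mathsf A_k^*$ around the equator of a sphere gives $J$. Let $N_k$ be the closure, around the equator, of
\[
\mathsf A_k\ \big|\ \mathsf A_k^*\ \ \mathsf A_k\ \big|\ \mathsf A_k^* .
\]
The half turn about the centers of the two marked junctions preserves $N_k$. It exchanges the two faces of the diagram which contain the north and south poles. An orientation of $J$ orients the four boxes, and hence every $N_k$, consistently.

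When $k=0$, each unmarked junction has one strand. Cutting there leaves two identical invariant pieces, each of which is $J$ cut open at $P$. Thus $N_0=J^\#$. When $k=p-1$, each marked junction has one strand. Cutting there leaves two long copies of $J$ which are exchanged. Thus $N_{p-1}=J^{sw}$.

Suppose $k<p-1$. Across the northern face, attach a flat band joining the top strands of the two marked junctions. After the band move, the top right endpoint of each $\mathsf A_k$ is joined to the top left endpoint of the $\mathsf A_k^*$ preceding it, by an arc running above these two boxes. In other words, one strand has passed from each marked junction to each unmarked junction. The image band does the same for the bottom strands. The result is $N_{k+1}$, and the orientations agree. This proves the claim.
\end{proof}

\subsection{When the bounds agree}\label{sec:4.3}

\begin{proposition}\label{prop:exact}
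Let $J'\subset\T$ be a strongly invertible knot with winding number $p\geq2$ which meets $\Pi$ transversely in $2p$ points. Let $J=\delta(J')$ and $t=\tos(J)$. Let $J_0$ be a knot obtained from $J$ by $a\geq0$ pairs of saddles, and let $J\#J_0$ be the result of performing them in the second summand of $J^\#$. Suppose that
\[
g_3(J')\leq t-\binom p2\qquad\text{and}\qquad g_3(J_0)\leq t-a .
\]
Then $K=(J\#J_0)\#-J^{sw}$ has $g_4(K)=a$ and $\ieg(K)=\eg(K)=a+p-1$.
\end{proposition}
\begin{proof}
As an ordinary knot, $K$ is concordant to $J_0\#-J$. The saddles give $g_4(K)\leq a$, and $\tos(J)-\tos(J_0)\geq a$ gives equality.

By the proof of Theorem~\ref{thm:width}, $J^{sw}$ is obtained from $J\#J_0$ by $a+p-1$ pairs of saddles. So $\eg(K)\leq a+p-1$ by \eqref{eq:saddles}.

Lemmas~\ref{lem:basic} and \ref{lem:twist} give
\[
U^{t-a}\in I(J_0)\qquad\text{and}\qquad U^{t-\binom p2+\binom{p-1}2}V=U^{t-p+1}V\in I(J).
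\]
Let $g=\ieg(K)=\ieg(-K)$, so that $U^g\in I(-K)$ by Theorem~\ref{thm:ideal}. The knot $-K\#(J\#J_0)$ is equivariantly concordant to $J^{sw}$. Multiplying the three monomials, we obtain
\[
U^{\,g+2t-a-p+1}\,V\in I(J^{sw}).
\]
Proposition~\ref{prop:swap} now gives $g\geq a+p-1$.
\end{proof}

\section{Torus knots}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Realize $T_{p,q}$ as $\{(e^{ip\theta},e^{iq\theta})\}\subset\T$. It meets $\Pi$ in $2p$ points and equals $\delta(T_{p,q-p})$. We have
\[
\tos(T_{p,q})=g_3(T_{p,q})=g_3(T_{p,q-p})+\binom p2 .
\]
Proposition~\ref{prop:exact} with $a=0$ gives the first assertion.

Now let $T=T_{2n,2n+1}$. The map $(z_1,z_2)\mapsto(z_1,-z_2)$ preserves $T$ and commutes with $\tau$. It preserves each half-axis and reverses its orientation. Hence $(T\#T,\tau\#\tau)=T^\#$, and so $\ieg(K_n)=\eg(K_n)=2n-1$. The inequality $\Vtl\leq\lceil(1+\ieg)/2\rceil$ of \cite[Theorem 1.2]{DMS} then gives $\Vtl(K_n)\leq n$.

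For the opposite inequality, recall from \cite[Section 6.1]{DMS} that $C=\CFK(T)$ is a staircase on which $\tau_T$ acts by reflection. Its cycle generators $y_0,\dots,y_{2n-1}$ have
\[
\ell(y_j)=U^{j(j+1)/2}\,V^{(2n-j)(2n-j-1)/2}.
\]
Put $m=n(n+1)/2$. Sending $y_j$ to $\ell(y_j)$ and the other generators to zero defines a chain map $\lambda\colon C\to\fa_{m,m}$. It intertwines $\tau_T$ with the exchange of $U$ and $V$.

Let $r=\Vtl(K_n)$, and choose a $\tau$-fixed class in $H(K_n)$ with $\ell=(UV)^r$. By (F3), $y_n\otimes sy_n$ represents a $\tau$-fixed class in $H(T^{sw})$ with $\ell=(UV)^{n^2}$. Since $K_n\#T^{sw}$ is equivariantly concordant to $T^\#$, (F1) and (F2) give a class in $H_*(C\otimes C)$ which is fixed by $\tau_T\otimes\tau_T$ and has $\ell=(UV)^{r+n^2}$. Apply $\lambda\otimes\lambda$ and the second part of Lemma~\ref{lem:monomial}. We get $r+n^2\geq2m=n^2+n$, so $r\geq n$.
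\end{proof}

\section{Braids with knotted bands}\label{sec:6}

We now build knots which satisfy the hypotheses of Proposition~\ref{prop:exact} and whose topological equivariant concordance classes we can prescribe.

\subsection{Admissible words}\label{sec:6.1}
Let $s_1,\dots,s_{p-1}$ be the standard braid generators. A closed braid has a Seifert surface with $p$ disks and one half-twisted band for each letter. Let $m$ be odd and let $E$ be a reversible knot. Define a new letter $s_i[m,E]$ by replacing the band of $s_i$, inside a small ball, with a band that has $m$ half twists and is tied into $E$ with the zero framing. Signs are chosen so that $s_i[\pm1,\text{unknot}]=s_i^{\pm1}$. Compared with $s_i$, this changes the framing of a curve crossing the band by $(1-m)/2$.

Call a letter \emph{admissible} if it is $s_i$, or if it is $s_i[m,E]$ with $(1-m)/2<2\tos(E)$.

\begin{lemma}\label{lem:admissible}
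Suppose that a knot $J$ is the closure of a word of $n$ admissible letters on $p$ strands. Then $\tos(J)=g_3(J)=(n-p+1)/2$.
\end{lemma}
\begin{proof}
The surface $F$ of the word has genus $g=(n-p+1)/2$, so it suffices to show $\tos(J)\geq g$. Let $F_+$ be the surface of the positive braid with the same indices. Then $\tos(\partial F_+)=g$ \cite{Liv}.

Consider a letter $s_i[m,E]\neq s_i$ and put $f=(1-m)/2$. Plumb a positive Hopf band to the $f$-framed annulus with core $E$. The boundary of this genus one surface is the $f$-twisted positive Whitehead double of $E$. It has $\tos=1$, because $f<2\tos(E)$ \cite{Hed}. Take the boundary sum of this surface with $F_+$, so that the annulus becomes a $1$-handle with both feet on one edge of the band for our letter. Doing this for all $N$ such letters gives a surface $F'$ with $\tos(\partial F')=g(F')=g+N$.

Delete the Hopf handles, and cut each of the $N$ bands between the two feet. Each band now makes a detour over its $1$-handle, which ties it into $E$ and changes its framing by $f$. Thus $F$ is isotopic to a subsurface of $F'$. Its complement is a cobordism of genus $N$ from $J$ to $\partial F'$, so $\tos(J)\geq g$.
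\end{proof}

Let $B$ be the untwisted positive Whitehead double of $T_{2,3}$. It has $\tos(B)=1$ \cite{Hed} and Alexander polynomial one, so it is topologically slice \cite{FQ}. Any letter becomes admissible after adding enough summands $B$ to its knot. This does not change the Seifert form. Moreover, a locally flat concordance has a normal bundle \cite{FQ}. The tangles $s_i[m,E\#B]$ and $s_i[m,E]$ are therefore topologically concordant, rel boundary, within their small ball.

\subsection{Symmetric closures}\label{sec:6.2}
Draw closed braids in $\T$, with the $p$ base points on the real line and symmetric about $0$. Then $\tau$ preserves each $s_i$ and reverses the order of the letters. Put
\[
c_1=s_1s_3s_5\cdots\qquad\text{and}\qquad c_2=s_2s_4s_6\cdots .
\]
For a word $v$, let $J(v)$ be the closure of $c_1\,v\,c_2\,v^*$. Here $c_1$ and $c_2$ are placed symmetrically about $\zeta=1$ and $\zeta=-1$, and the reversed word $v^*$ is the image of $v$ under $\tau$. This link is invariant and meets $\Pi$ in $2p$ points. Deleting a letter from $v$ changes it by a pair of saddles.

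Fix $p\geq2$, a word $v$, and a word $v_0$ obtained by deleting $a$ letters from $v$. Assume that $J(v)$ and $J(v_0)$ are knots. Let $\Delta$ be the positive half twist, a word of length $\binom p2$. Add copies of $B$ to the letters of $v\Delta^{-1}$ until they are all admissible, and call the result $w$. Let $w_0$ be the subword corresponding to $v_0\Delta^{-1}$. Define
\begin{equation}\label{eq:K}
J=J(w\Delta),\qquad J_0=J(w_0\Delta),\qquad K=(J\#J_0)\#-J^{sw},
\end{equation}
with the sum formed as in Proposition~\ref{prop:exact}.

\begin{lemma}\label{lem:construction}
We have $\tos(J)-\tos(J_0)=a$, $g_4(K)=a$, and $\ieg(K)=\eg(K)=a+p-1$. The knots $J$, $J_0$, and $K$ are topologically equivariantly concordant to $J(v)$, $J(v_0)$, and
\[
\widehat K=\big(J(v)\#J(v_0)\big)\#-J(v)^{sw},
\]
respectively, and have the same Alexander polynomials as these. If $a=0$, then $K$ is ribbon.
\end{lemma}
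\begin{proof}
Let $c_2'$ be obtained from $c_2$ by $s_i\mapsto s_{p-i}$, and let $J'$ be the closure of $c_1wc_2'w^*$. Write $\zeta=e^{i\theta}$ with $|\theta|\leq\pi$. The map $\delta$ is equivariantly isotopic to $(\zeta,\omega)\mapsto(\zeta,e^{i\phi(\theta)}\omega)$, where $\phi$ is odd, vanishes over $c_1w$, and equals $\pm\pi$ over $c_2'$. This map inserts a half twist on each side of $c_2'$ and turns $c_2'$ into $c_2$. So $J$ is equivariantly isotopic to $\delta(J')$.

The words for $J'$ and $J_0$ have $2\binom p2$ and $2a$ fewer letters than the word for $J$. Lemma~\ref{lem:admissible} therefore gives $\tos(J)-\tos(J_0)=a$ and the hypotheses of Proposition~\ref{prop:exact}.

The copies of $B$ lie in balls which miss the axis and are exchanged in pairs by $\tau$. Remove them by a locally flat concordance in one ball of each pair, and by its image in the other. Then cancel $\Delta^{-1}\Delta$. This gives the stated concordances and does not change Alexander polynomials. Finally, if $a=0$, then the underlying knot of $K$ is $(J\#J)\#-(J\#J)$.
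\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $c\leq a$]
The inequalities $a\leq b$ and $c\leq b$ are clearly necessary. Assume $c\leq a\leq b$, and take $v=s_1^as_1^{-a}$. Let $d$ be whichever of $c$ and $-c-1$ has the parity of $a$. Then $|d|\leq a$, so we can delete $a$ letters from $v$ to leave a word $v_0$ of exponent sum $d$.

Now $J(v)$ is the unknot and $J(v_0)=T_{2,\pm(2c+1)}$. The latter becomes an unknot after $c$ pairs of saddles, and its signature has absolute value $2c$. So $\egt(J(v_0))=c$. If $c=0$, both knots are trivial.

If $b>a$, take $p=b-a+1$ and $K$ as in \eqref{eq:K}. Then $\widehat K=J(v_0)$, and Lemma~\ref{lem:construction} gives all the claims. If $b=a$, take $p=2$ and use the knot $J_0\#-J$ instead. It has $\eg\leq a$ by \eqref{eq:saddles}. It also has $|\tos|=a$, and $|\tos|$ bounds the genus in any homology ball \cite{OS}. Hence $g_4=\ieg=\eg=a$. It is topologically equivariantly concordant to $J(v_0)$, has the same Alexander polynomial, and is ribbon if $a=0$.
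\end{proof}

\section{The topological equivariant genus}\label{sec:7}

It remains to make $\egt$ exceed $g_4$ by a prescribed amount.

\subsection{Casson-Gordon signatures}\label{sec:7.1}
Let $Y$ be the double branched cover of a knot $L$, and let $X=H^1(Y;\F_3)$. For $\chi\in X$, write $\cg(L,\chi)$ for the Casson-Gordon signature usually denoted $\sigma_1\tau(L,\chi)$ \cite{CG}. Let $\rho(E)$ be the Tristram-Levine signature of $E$ at $e^{2\pi i/3}$.

We use the following case of Litherland's satellite formula \cite{Lit}. Tie a band of a Seifert surface of $L$ into $E$, with the zero framing. This does not change $X$. It adds $2\rho(E)$ to $\cg(L,\chi)$ if $\chi$ is nonzero on a lift of the circle linking the band, and adds nothing otherwise.

The next lemma is essentially Gilmer's \cite{Gil}, with a weaker constant. We give the proof because we need the subspace $M$ to be canonical.

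\begin{lemma}\label{lem:gilmer}
Let $L$ bound a locally flat surface $F\subset B^4$ of genus $g$, with double branched cover $W$. Let $M\subseteq X$ consist of the characters which, as maps to $\Q/\Z$, extend over $H_1(W)$. Then
\[
\dim X\leq2\dim M+2g,\qquad\text{and}\qquad|\cg(L,\chi)|\leq8g\quad\text{for all }\chi\in M.
\]
\end{lemma}
\begin{proof}
Recall that $H_1(W)$ is finite and $b_2(W)=2g$. In $H^2(Y)=\operatorname{Hom}(H_1(Y),\Q/\Z)$, the characters which extend form the image $G$ of the torsion subgroup of $H^2(W)$. The elements of $G$ killed by $3$ form $M$. Consider the filtration
\[
G\subseteq\operatorname{im}H^2(W)\subseteq H^2(Y).
\]
The middle quotient is generated by $2g$ elements. By duality, the top quotient is the image of $H_1(Y)$ in $H_1(W)$, which is dual to $G$. Adding $3$-ranks proves the first inequality.

Glue (handlebody)$\,\times S^1$ to the exterior of $F$, using the framing in which push-offs of curves on $F$ are null-homologous. The result $Z$ has boundary $S^3_0(L)$, first homology $\Z$, and Euler characteristic $2g$. Its double cover $Z_2$ has $b_1=1$ and $b_3=0$, so $b_2(Z_2)=4g$.

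Extend $\chi\in M$ to a map $H_1(W)\to\Z/3^r$. The deck transformation fixes $F$ and acts on $H_1(W)$ by $-1$. The extension therefore vanishes on $H_1(F)$, and so defines a character on $Z_2$. Together with the infinite cyclic cover $Z_\infty$, it gives a coefficient system $\C(t)$ on $Z_2$. The number $\cg(L,\chi)$ is the difference between a signature of the twisted intersection form and the ordinary signature of $Z_2$.

Since $H_1(Z)=\Z$, the Milnor exact sequence shows that $H_1(Z_\infty;\F_3)$ is finite. The module $\F_3[\Z/3^r]$ is filtered by trivial modules, so the same holds for the induced $3^r$-fold cover of $Z_\infty$. As in \cite{CG}, it follows that $H_1(Z_2;\C(t))=0$. Twisted $H_0$ vanishes for $Z_2$ and for its boundary, so twisted $H_3$ vanishes by duality. Hence twisted $H_2$ has dimension $4g$. Both signatures are thus at most $4g$ in absolute value.
\end{proof}

\subsection{The remaining triples}\label{sec:7.2}

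\begin{proof}[Proof of Theorem~\ref{thm:main} when $c>a$]
Put $p=b-a+1$ and $k=c-a$, so that $1\leq k\leq p-1$. Let $E$ and $E'$ be connected sums of trefoils, to be chosen later. Define
\[
u=\prod_{i\leq k,\ i\text{ odd}}s_i[3,E]\ \cdot\prod_{i\leq k,\ i\text{ even}}s_i[3,E],
\]
\[
v=\big(s_1[3,E']\,s_1[-3,-E']\big)^a\,u,\qquad v_0=s_1[3,E']^a\,u .
\]
In the cyclic words for $J(u)$, $J(v)$, and $J(v_0)$, the letters with a given index can be collected into one block of odd length, by commuting distant letters. These links are therefore knots. Each is a connected sum of pretzel knots with knotted bands, one for each block.

Let $K$ be as in \eqref{eq:K}. By Lemma~\ref{lem:construction}, it suffices to show $\egt(\widehat K)=c$.

The adjacent bands $s_1[3,E']\,s_1[-3,-E']$ form a zero-framed annulus with slice core $E'\#-E'$. Surgery along a slice disk gives a concordance, rel boundary, from this tangle to the trivial one. Doing this symmetrically shows that $\widehat K$ is equivariantly concordant to
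\[
L=\big(J(u)\#J(v_0)\big)\#-J(u)^{sw}.
\]

\smallskip
\noindent\emph{The upper bound.} In $J(u)$, each index greater than $k$ occurs just once, in a crossing on the axis. Starting with the largest index, remove these crossings by equivariant Reidemeister I moves. This shows that $J(u)$ has width at most $k+1$. Also, $J(v_0)$ and $J(u)$ differ by $a$ pairs of saddles. The proof of Theorem~\ref{thm:width} and \eqref{eq:saddles} give $\eg(L)\leq a+k=c$.

\smallskip
\noindent\emph{The characters.} Consider a pretzel surface with two disks and with bands $e$ having $m_e$ half twists. Its first homology is $\{(\chi_e):\sum\chi_e=0\}$, and its symmetrized Seifert form is $-\sum m_e\chi_e^2$. The $\F_3$-characters of the double branched cover form the radical of this form modulo $3$. Under this identification, $\pm\chi_e$ is the value on a lift of the circle linking $e$. If some $m_e$ equals $3$ and the others are $1$ or $3$, then the radical consists of the tuples with sum zero which are supported on the bands with $m_e=3$.

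The knot $L$ has $4k$ nontrivial blocks. Each has two bands tied into $E$ or its mirror, and the first block of $J(v_0)$ has $2a$ further bands tied into $E'$. Hence
\[
\dim X=4k+2a .
\]
For $\chi\in X$, count the bands with $\chi_e\neq0$. Let $n_1$ count the $E$-bands of $J(u)\#J(v_0)$, let $n_2$ count the bands of $-J(u)^{sw}$, and let $n_3$ count the $E'$-bands. Litherland's formula gives a constant $R$, independent of $E$ and $E'$, with
\[
\big|\cg(L,\chi)-2\rho(E)(n_1-n_2)-2\rho(E')\,n_3\big|\leq R .
\]
Choose $E$ and then $E'$ so that
\[
2|\rho(E)|>R+8c\qquad\text{and}\qquad2|\rho(E')|>R+8c+8k|\rho(E)| .
\]

\smallskip
\noindent\emph{The lower bound.} Suppose that $L$ bounds an equivariant locally flat surface of genus $g\leq c$, and let $M$ be as in Lemma~\ref{lem:gilmer}. Since $|n_1-n_2|\leq4k$, every $\chi\in M$ has $n_3=0$, and then $n_1=n_2$.

Such a character has one coordinate for each block, because its entries on the two remaining bands are opposite. Call these coordinates $z_1,\dots,z_{2k}$ for $J(u)\#J(v_0)$, and $x_1,\dots,x_k$ and $y_1,\dots,y_k$ for the two summands of $-J(u)^{sw}$. Writing $\wt$ for the number of nonzero entries, we have
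\begin{equation}\label{eq:weight}
\wt(z)=\wt(x)+\wt(y)\qquad\text{on }M.
\end{equation}

Since $\tau$ has fixed points off $L$, its lifts to $Y$ are involutions. They extend over $W$, so they preserve $M$. Choose one, and split $M=M_+\oplus M_-$ into eigenspaces. The inversion exchanges the two $E$-bands in each block of $J(u)\#J(v_0)$, and it exchanges the summands of $-J(u)^{sw}$. So the lift sends the coordinate $z_j$ to $\pm z_j$, and $x_j$ to $\pm y_j$. In particular, each $z_j$ vanishes identically on $M_+$ or on $M_-$.

On $M_\pm$, equation \eqref{eq:weight} reads $\wt(z)=2\wt(x)$, and $x$ determines the character. Let $\alpha_\pm$ and $\beta_\pm$ be the numbers of coordinates $x_j$ and $z_j$, respectively, which are not identically zero on $M_\pm$. Then
\[
\dim M_\pm\leq\alpha_\pm\qquad\text{and}\qquad\beta_++\beta_-\leq2k .
\]
A nonzero linear functional is nonzero on exactly two thirds of an $\F_3$-vector space. Averaging $\wt(z)=2\wt(x)$ over $M_\pm$ therefore gives $\beta_\pm=2\alpha_\pm$. Hence $\dim M\leq k$. Lemma~\ref{lem:gilmer} now gives $4k+2a\leq2k+2g$, that is, $g\geq k+a=c$.
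\end{proof}

\end{document}
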